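\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DtN}{\mathcal{D}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\S\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\S\thesubsection.}{1ex}{}[.]
\usepackage[colorlinks,allcolors=blue]{hyperref}

\begin{document}
\title{Steklov eigenvalues, the boundary Laplacian,\\ and a weighted half-cylinder}
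\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does the $k$-th Steklov eigenvalue of a domain stay within a fixed distance of the square root of the $k$-th Laplace eigenvalue of its boundary? The known explanation rests on an identity of Rellich--Pohozhaev type and on the boundary regularity of harmonic functions. We give a short proof which needs neither. Flowing the boundary inwards traps the Dirichlet energy between two weighted energies on a half-cylinder, where the variables separate. This recovers the theorem of Girouard, Karpukhin, Levitin and Polterovich for $C^{1,1}$ domains in Riemannian manifolds, with the same constant.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\subsection{The two spectra}
Throughout, $X$ is a complete smooth Riemannian manifold of dimension $d\ge2$, and $\Omega\subset X$ is a bounded domain with boundary $M$ and outward unit normal $n$. Unless stated otherwise, $M$ is of class $C^{1,1}$; it need not be connected. Functions are real-valued, and $(\cdot,\cdot)_M$ and $\|\cdot\|_M$ refer to $L^2(M)$.

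The \emph{Dirichlet-to-Neumann map} $\DtN$ takes a function on $M$ to the normal derivative of its harmonic extension. By the Dirichlet principle, it is the self-adjoint operator in $L^2(M)$ associated with the closed quadratic form
\begin{equation}\label{eq:form}
q(u)=\min\left\{\int_\Omega|\nabla U|^2\de v_\Omega:\ U\in H^1(\Omega),\ U|_M=u\right\},\qquad u\in H^{1/2}(M).
\end{equation}
Its eigenvalues $0=\sigma_1<\sigma_2\le\dots$ are the \emph{Steklov eigenvalues} of $\Omega$. The \emph{boundary Laplacian} $\Delta_M$ is associated with the form $\|\nabla_Mu\|_M^2$ on $H^1(M)$. We write $0=\lambda_1\le\lambda_2\le\dots$ for its eigenvalues, and fix a corresponding orthonormal basis of eigenfunctions $\psi_j\in H^1(M)$.

\subsection{The comparison theorem}
Since $n$ is Lipschitz, it extends, using charts and a partition of unity, to a Lipschitz vector field $F$ on $\overline\Omega$. For any such $F$ there is a constant $C>0$ such that, at almost every point of $\Omega$ and for every tangent vector $\xi$,
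\begin{equation}\label{eq:C}
\left|\,2\langle\nabla_\xi F,\xi\rangle-|\xi|^2\di F\,\right|\le C|\xi|^2 .
\end{equation}
The extension may be supported in any prescribed neighbourhood of $M$, so $C$ can be chosen to depend only on the geometry of that neighbourhood.

The aim of this note is a simple proof of the central result of Girouard, Karpukhin, Levitin and Polterovich \cite[Theorem 1.9]{GKLP22}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset X$ be a bounded domain with a $C^{1,1}$ boundary $M$, let $F$ be a Lipschitz vector field on $\overline\Omega$ with $F|_M=n$, and let $C>0$ satisfy \eqref{eq:C}. Set
\begin{equation}\label{eq:ab}
a_k=\sqrt{\lambda_k+\frac{C^2}{4}}-\frac C2,\qquad b_k=\sqrt{\lambda_k+\frac{C^2}{4}}+\frac C2 .
\end{equation}
Then, for every $k\in\mathbb N$, both $\sigma_k$ and $\sqrt{\lambda_k}$ lie in the interval $[a_k,b_k]$. In particular,
\begin{equation}\label{eq:main}
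\left|\sigma_k-\sqrt{\lambda_k}\right|\le C .
\end{equation}
\end{theorem}

The inclusion $\sigma_k\in[a_k,b_k]$ is equivalent to $|\sigma_k^2-\lambda_k|\le C\sigma_k$, which is the finer estimate obtained in \cite{GKLP22} on the way to \eqref{eq:main}. The sharp Weyl laws for non-smooth domains in \cite[Theorems 1.11 and 1.12]{GKLP22} are deduced there from \eqref{eq:main} and the corresponding laws for $\Delta_M$.

\subsection{Earlier proofs and the present approach}\label{subsec:earlier}
A bound of the form \eqref{eq:main} was established by Provenzano and Stubbe \cite{PrSt19} for Euclidean domains of class $C^2$. It was carried over to smooth Riemannian domains by Xiong \cite{Xi18}, under curvature assumptions, and by Colbois, Girouard and Hassannezhad \cite{CGH20} in general. As explained in \cite{GKLP22}, the method was already present in a manuscript of H\"ormander from the 1950s \cite{Hor18}.

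To my knowledge, all previous proofs at this level of generality follow that method. A Pohozhaev-type identity for harmonic functions gives
\begin{equation}\label{eq:Hor}
\left|\,\|\DtN u\|_M^2-\|\nabla_Mu\|_M^2\,\right|\le C(\DtN u,u)_M,\qquad u\in H^1(M),
\end{equation}
where $C$ is the constant from \eqref{eq:C}. A separate spectral argument \cite[Proposition 3.3]{GKLP22} then passes from the square of $\DtN$ to its eigenvalues. Because \eqref{eq:Hor} involves gradients of harmonic functions on $M$, this route requires elliptic regularity up to the boundary. It enters \cite{GKLP22} twice: harmonic extensions of $H^1(M)$ data must have gradients in $L^2(M)$ \cite[Theorem A.5]{CWGLS12}, and the eigenfunctions of $\DtN$ must lie in $H^1(M)$ \cite[Proposition 7.4]{MiTa99}.

The proof below estimates the form \eqref{eq:form} directly, so the identity, the regularity theory and the squaring of $\DtN$ all drop out. It has two steps. First, in the coordinates given by the flow of $-F$, the Dirichlet energy density after time $t$ is within a factor $e^{\pm Ct}$ of that of the product $[0,\infty)\times M$. Second, on this half-cylinder with weight $e^{-Ct}$ or $e^{Ct}$, the least energy of an extension of $\psi_k$ is $a_k$ or $b_k$, respectively. Apart from the min-max principle and the basic theory of Lipschitz maps, Sobolev spaces and ordinary differential equations, nothing is assumed.

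\begin{remark}
The ingredients have a history of their own. Separation of variables on cylinders, and comparison with quasi-isometric collars, were applied to the Steklov problem by Colbois, El Soufi and Girouard \cite{CEG11} and by Colbois, Girouard and Gittins \cite[\S\S2--3]{CGG19}. As noted in the introduction to \cite{CGH20}, such comparisons usually control only the quotient $\sqrt{\lambda_k}/\sigma_k$. The additional idea here is to keep the dependence of the distortion on the depth $t$ as an exponential weight, which is what controls the difference. The quadratic form in \eqref{eq:C} is the one in H\"ormander's identity, and its interpretation as the variation of the energy along a flow is classical. So is the completion of the square in \eqref{eq:square}.
\end{remark}

\subsection{Plan of the paper}
The complete proof of Theorem \ref{thm:main} occupies \S\ref{sec:proof}. In \S\ref{sec:further}, which is not needed for that proof, we read off from the same argument a bound for the operator $\DtN-\sqrt{\Delta_M}$, a uniform bound for the Helmholtz equation, and an estimate for $C^{1,\alpha}$ boundaries.

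\section{The proof of the comparison theorem}\label{sec:proof}

\subsection{Flowing the boundary inwards}
Equip $Z=[0,\infty)\times M$ with the product metric, and define $\Phi$ on $Z$ by
\[
\partial_t\Phi(t,x)=-F(\Phi(t,x)),\qquad \Phi(0,x)=x .
\]

\begin{lemma}\label{lem:flow}
The map $\Phi$ is a locally bi-Lipschitz homeomorphism of $Z$ onto a relatively open subset of $\overline\Omega$. If $U\in H^1(\Omega)$ and $V=U\circ\Phi$, then
\begin{equation}\label{eq:energy}
\int_Z e^{-Ct}|\nabla V|^2\de v_Z\ \le\ \int_{\Phi(Z)}|\nabla U|^2\de v_\Omega\ \le\ \int_Z e^{Ct}|\nabla V|^2\de v_Z .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the flow-box theorem for Lipschitz fields (cf.\ \cite{CaBo08}); here is the argument. Extend $F$ to a compactly supported Lipschitz field on $X$, and let $\varphi_t$ be the flow of $-F$. By Gronwall's inequality, $\varphi_t(y)$ is locally Lipschitz in $(t,y)$. Near $p\in M$, write $\Omega=\{\rho>0\}$ with $\rho\in C^1$ and $\mathrm d\rho\ne0$. As $F(p)=n(p)$, the function $\rho$ grows along trajectories near $p$ at a rate at least $c>0$. Thus a trajectory can meet $M$ only by entering $\Omega$, and never leaves $\Omega$ afterwards. Hence $\Phi(t,x)=\varphi_t(x)$ is injective on $\R\times M$, and lies in $\overline\Omega$ exactly when $t\ge0$. Moreover, each $y$ near $p$ has a unique small $\tau(y)$ with $\varphi_{-\tau(y)}(y)\in M$, and
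\[
c\,|\tau(y)-\tau(z)|\le\left|\rho(\varphi_{-\tau(y)}(z))-\rho(\varphi_{-\tau(y)}(y))\right|\le\mathrm{const}\cdot\dist(y,z).
\]
So $y\mapsto(\tau(y),\varphi_{-\tau(y)}(y))$ is a Lipschitz inverse of $\Phi$ near $p$. Composing with $\varphi_{-t}$ gives a Lipschitz inverse near $\Phi(t,p)$.

We turn to \eqref{eq:energy}. Fix $x\in M$. The differential of $\Phi$ at $(0,x)$ is the isometry $(s,\xi)\mapsto-sn+\xi$. Choose an orthonormal basis of $\R\oplus T_xM$, and parallel transport its image along the trajectory of $x$. In these bases, let $A(t)$ be the matrix of $\mathrm d\Phi$ at $(t,x)$, and let $B(t)$ be the matrix of $\xi\mapsto\nabla_\xi F$ at $\Phi(t,x)$. Differentiating the equation of the flow gives
\begin{equation}\label{eq:var}
A'=-BA,\qquad A(0)=I .
\end{equation}
For Lipschitz $F$ this is valid for almost every $x$. Indeed, $\Phi$ is locally bi-Lipschitz, so by Rademacher's theorem the chain rule for $F\circ\Phi$ holds, and \eqref{eq:C} holds at $\Phi(t,x)$, for almost every $(t,x)$. Taking weak derivatives of the coordinate identity $\Phi(t,\cdot)=\Phi(t_0,\cdot)-\int_{t_0}^tF(\Phi(s,\cdot))\de s$ then yields \eqref{eq:var} in integrated form.

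Put $J=\det A$ and, for a fixed $\eta\in\R^d$, put $w=(A^{\mathsf T})^{-1}\eta$. By \eqref{eq:var}, $J'=-J\tr B$ and $w'=B^{\mathsf T}w$. Therefore
\[
\left(J|w|^2\right)'=J\left(2\langle Bw,w\rangle-|w|^2\tr B\right).
\]
By \eqref{eq:C}, the right-hand side is at most $CJ|w|^2$ in absolute value, whence
\begin{equation}\label{eq:pointwise}
e^{-Ct}|\eta|^2\le J|w|^2\le e^{Ct}|\eta|^2\qquad\text{for all }\eta\in\R^d,\ t\ge0 .
\end{equation}
Bi-Lipschitz changes of variables preserve $H^1$ and obey the chain rule almost everywhere \cite[Theorem 2.2.2]{Zi89}. Thus $\eta=\nabla V(t,x)$ corresponds to $w=\nabla U(\Phi(t,x))$. Since $J$ is the Jacobian of $\Phi$, integrating \eqref{eq:pointwise} over $Z$ gives \eqref{eq:energy}.
\end{proof}

\subsection{Separation of variables}
The numbers \eqref{eq:ab} are non-negative, non-decreasing in the index, and satisfy
\begin{equation}\label{eq:vieta}
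b_j-a_j=C,\qquad a_jb_j=\lambda_j .
\end{equation}

\begin{prop}\label{prop:forms}
Let $u=\sum_jc_j\psi_j\in H^{1/2}(M)$. Then $q(u)\ge\sum_ja_jc_j^2$. If only finitely many $c_j$ are non-zero, then also $q(u)\le\sum_jb_jc_j^2$.
\end{prop}

\begin{proof}
For a function $V(t,x)=\sum_jf_j(t)\psi_j(x)$ on $Z$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\int_Ze^{\pm Ct}|\nabla V|^2\de v_Z=\sum_j\int_0^\infty e^{\pm Ct}\left(f_j'^{\,2}+\lambda_jf_j^2\right)\de t .
\end{equation}

For the lower bound, take $U\in C^\infty(\overline\Omega)$ and $V=U\circ\Phi$. The coefficients $f_j$ are then bounded and locally Lipschitz. By \eqref{eq:vieta},
\begin{equation}\label{eq:square}
e^{-Ct}\left(f_j'^{\,2}+\lambda_jf_j^2\right)=e^{-Ct}\left(f_j'+a_jf_j\right)^2-a_j\left(e^{-Ct}f_j^2\right)' ,
\end{equation}
so the integral of the left-hand side over $[0,\infty)$ is at least $a_jf_j(0)^2$. With the first inequality in \eqref{eq:energy}, we get, for every $N$,
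\[
\int_\Omega|\nabla U|^2\de v_\Omega\ge\sum_{j\le N}a_j\,(U|_M,\psi_j)_M^2 .
\]
By density this holds for all $U\in H^1(\Omega)$. Now let $N\to\infty$ and use \eqref{eq:form}.

For the upper bound, take $0<\delta<1$ and
\[
f_j(t)=c_j\,\frac{\max\{e^{-b_jt}-\delta,\,0\}}{1-\delta}.
\]
Then $V\in H^1(Z)$ has compact support and $V(0,\cdot)=u$. Hence $U=V\circ\Phi^{-1}$, extended by zero, lies in $H^1(\Omega)$ and has trace $u$. The second inequality in \eqref{eq:energy}, together with \eqref{eq:parseval} and \eqref{eq:vieta}, gives
\[
(1-\delta)^2q(u)\le\sum_jc_j^2\,(b_j^2+\lambda_j)\int_0^\infty e^{(C-2b_j)t}\de t=\sum_jc_j^2\,\frac{b_j^2+a_jb_j}{a_j+b_j}=\sum_jb_jc_j^2 .
\]
It remains to let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:forms}, $q(u)\le b_k\|u\|_M^2$ on the span of $\psi_1,\dots,\psi_k$, and $q(u)\ge a_k\|u\|_M^2$ whenever $u$ is orthogonal to $\psi_1,\dots,\psi_{k-1}$. The min-max principle therefore gives $a_k\le\sigma_k\le b_k$. By \eqref{eq:vieta}, the interval $[a_k,b_k]$ has length $C$ and contains $\sqrt{a_kb_k}=\sqrt{\lambda_k}$. \qed

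\begin{remark}
For the unit ball in $\R^d$, $d\ge3$, take $F(y)=y$ and $C=d-2$. Then $\Phi(t,x)=e^{-t}x$, and the first inequality in \eqref{eq:energy} is an equality. Accordingly, $\sigma_k=a_k$ for all $k$, which is the familiar relation $\lambda_k=\sigma_k^2+(d-2)\sigma_k$. For the disk every $C>0$ is admissible, and we recover $\sigma_k=\sqrt{\lambda_k}$.
\end{remark}

\section{Further consequences}\label{sec:further}

\subsection{The difference of the operators}
The regularity of the eigenfunctions of $\DtN$, which is an input in \cite{GKLP22}, now comes out as a conclusion.

\begin{cor}\label{cor:op}
Under the assumptions of Theorem \ref{thm:main}, the operator $\DtN$ has domain $H^1(M)$, and $\DtN-\sqrt{\Delta_M}$ extends to a bounded operator on $L^2(M)$ of norm at most $C$.
\end{cor}

\begin{proof}
As $q$ is closed, the upper bound in Proposition \ref{prop:forms} extends to all $u$ with $\sum_jb_jc_j^2<\infty$. Since $\sqrt{\lambda_j}\in[a_j,b_j]$, the forms of $\DtN$ and $\sqrt{\Delta_M}$ have the same domain and differ by at most $C\|u\|_M^2$. The two operators thus differ by a bounded self-adjoint operator of norm at most $C$. In particular they have the same domain, which is $H^1(M)$.
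\end{proof}

\begin{remark}
We have bypassed \eqref{eq:Hor} rather than reproved it. Should \eqref{eq:Hor} be known for some domain with a constant $C'$ smaller than the one given by \eqref{eq:C}, then \eqref{eq:main} holds with $C'$ too. To see this, put $T=(\Delta_M+C'^2/4)^{1/2}$. On $H^1(M)$, which is the common domain of $\DtN$ and $T$ by Corollary \ref{cor:op}, the assumption reads
\[
\|(\DtN-C'/2)u\|_M\le\|Tu\|_M\le\|(\DtN+C'/2)u\|_M .
\]
The L\"owner--Heinz inequality \cite{He51} states that $S_1^2\le S_2^2$ implies $S_1\le S_2$ for non-negative self-adjoint operators, in the sense of forms. It yields $|\DtN-C'/2|\le T\le\DtN+C'/2$, so $T-C'/2\le\DtN\le T+C'/2$, and the min-max principle applies as before.
\end{remark}

\subsection{The Helmholtz equation}
For $\mu\le0$, let $\sigma_{\mu,k}$ be the eigenvalues of the Dirichlet-to-Neumann map for the equation $\Delta U=\mu U$, where $\Delta$ is the positive Laplacian. Its form is \eqref{eq:form} with $|\nabla U|^2-\mu U^2$ in place of $|\nabla U|^2$. We recover \cite[Theorem 4.2]{GKLP22}.

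\begin{theorem}
In the setting of Theorem \ref{thm:main}, choose $C$ so that also $|\di F|\le C$ almost everywhere. Then $\left|\sigma_{\mu,k}-\sqrt{\lambda_k-\mu}\right|\le C$ for all $\mu\le0$ and $k\in\mathbb N$.
\end{theorem}

\begin{proof}
From $J'=-J\tr B$ we get $e^{-Ct}\le J\le e^{Ct}$. Hence \eqref{eq:energy} remains true with the densities $|\nabla U|^2-\mu U^2$ and $|\nabla V|^2-\mu V^2$. The rest of \S\ref{sec:proof} applies with $\lambda_j$ replaced by $\lambda_j-\mu$.
\end{proof}

\subsection{Boundaries with a H\"older continuous normal}
Below the class $C^{1,1}$, we flow along a smooth approximation of the normal.

\begin{theorem}
Let $\Omega\subset X$ be a bounded domain with a $C^{1,\alpha}$ boundary, $0<\alpha<1$. There is a constant $K$ such that
\[
\left|\sigma_k-\sqrt{\lambda_k}\right|\le K(1+\lambda_k)^{(1-\alpha)/2}\qquad\text{for all }k\in\mathbb N .
\]
\end{theorem}

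\begin{proof}
Extend $n$ to a compactly supported $C^{0,\alpha}$ field on $X$, and mollify it at scale $\varepsilon\le\varepsilon_0$ in finitely many charts. The resulting smooth field $F$ satisfies $F-n=O(\varepsilon^\alpha)$ on $M$, and satisfies \eqref{eq:C} with $C=O(\varepsilon^{\alpha-1})$. If $\varepsilon_0$ is small, then $F$ points strictly outwards along the $C^1$ hypersurface $M$. The proof of Lemma \ref{lem:flow} goes through, with the bases still chosen by means of the isometry $(s,\xi)\mapsto-sn+\xi$, except that now $A(0)=I+O(\varepsilon^\alpha)$. The two outer terms in \eqref{eq:pointwise} and \eqref{eq:energy} therefore acquire factors $\kappa^{-1}$ and $\kappa$, where $1\le\kappa=1+O(\varepsilon^\alpha)$. The rest of \S\ref{sec:proof} gives $\kappa^{-1}a_k\le\sigma_k\le\kappa b_k$, and so
\[
\left|\sigma_k-\sqrt{\lambda_k}\right|\le(\kappa-1)\sqrt{\lambda_k}+\kappa C=O\left(\varepsilon^\alpha\sqrt{\lambda_k}+\varepsilon^{\alpha-1}\right),
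\]
uniformly in $k$ and $\varepsilon$. Take $\varepsilon=\varepsilon_0(1+\lambda_k)^{-1/2}$.
\end{proof}

\end{document}
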